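# Ball Covariance Characterizes Independence in Finite Dimensions but Not in Hilbert Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Heller–Heller–Gorfine (HHG) test and the ball covariance detect dependence through ranks of pairwise distances. Their consistency has been proved only under conditions on the joint law, such as discreteness, a continuous density, or a product support. In this paper we remove all such conditions in finite dimensions. The ball covariance vanishes only under independence for every Borel law on a product of finite-dimensional normed spaces, Riemannian manifolds or, more generally, $\sigma$-finite dimensional metric spaces. Hence the HHG test is consistent against every alternative there, with exponentially small Type II error. We also show that a dimension assumption is needed: there is a compactly supported dependent pair in $\ell_2\times\ell_2$ with zero ball covariance, against which the HHG test is inconsistent at every level. Among laws with a density relative to the product of their marginals, the characterization holds on a product of two Hilbert spaces exactly when one of them is finite dimensional. The ball covariance can be read as a kernel-averaged conditional ball divergence. The main tool is a comparison theorem for two arbitrary measures on a product space.

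## 1 Introduction

Tests of independence that use only distances are applied to genomic data [11], to shapes, networks and other random objects [4, 21], and to variable selection in causal inference [20]. Given i.i.d. copies $\{(X_i,Y_i)\}_{1\le i\le n}$ of a pair with joint law $\theta$ and marginals $\mu$ and $\nu$, the task is to test
$$H_0:\theta=\mu\otimes\nu\quad\text{versus}\quad H_1:\theta\ne\mu\otimes\nu. \tag{1.1}$$
A basic question about any such test is which alternatives it detects. For the distance covariance [19], Lyons [13] answered it under a first moment condition: all alternatives are detected in spaces of strong negative type, including separable Hilbert spaces.

The corresponding question for ranks of distances has remained open, even in Euclidean space. The HHG test [11] takes one observation as a center, lets a second fix two radii, and cross-classifies the rest in a $2\times2$ table. The population measure behind these tables is the ball covariance [16]. Neither requires moments, but every existing guarantee restricts $\theta$. Heller, Heller and Gorfine [11, Theorem 2.1] treat vectors with discrete and continuous coordinates whose density is continuous at a point of dependence. Pan et al. [16, Theorem 2.1] require either a product support in finite dimensions, or a mixture of a discrete law and a law with a continuous density. Wang et al. [21, Theorem 2] impose a similar mixture condition in directionally limited metric spaces. Chen and Dubey [4, Proposition 2] assume $\mu\otimes\nu\ll\theta$, together with a doubling or negative type condition. Laws carried by curves or fractals generally satisfy none of these conditions.

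There is a reason for these restrictions. The ball covariance averages, over centers, Hoeffding's coefficient $D$ of the two distances to the center [12]. This coefficient can vanish under dependence, even with continuous marginals [22]. The analogous characterization problem for the sign covariance of two real variables was settled only recently [3, 8].

In this paper, we relate the problem to the conditional ball divergence (cBD) of Banerjee, Bhattacharya and Ghosh [2]. Their idea is to treat dependence as a two-sample problem, comparing a kernel-averaged conditional law with its null counterpart on balls spanned by the data. The ball covariance is such a comparison, except that a single observation determines both the bandwidth and the radius. We must therefore show that the combinations of bandwidth and radius that actually occur are sufficient. We prove the following results.

- In Section 2.1, we show that the ball covariance characterizes independence, and mutual independence, for all laws on $\sigma$-finite dimensional spaces (Theorem 2.1).
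- In Sections 2.2 and 2.3, we turn to Hilbert spaces. If only one variable is infinite dimensional, we recover the characterization under a condition on ties by sending the bandwidth to zero (Theorem 2.2). If both are, the characterization fails (Theorem 2.3).
- In Section 4, we prove that the HHG and ball covariance permutation tests are consistent against all alternatives in $\sigma$-finite dimensional spaces (Theorem 4.1), and inconsistent in $\ell_2\times\ell_2$ (Theorem 4.2).

Theorem 2.1 follows from a comparison theorem for two arbitrary measures, stated in Section 3. Section 5 gives a consequence for conditional independence and describes the case that remains open. The longer proofs are in the Appendix.

## 2 Ball Covariance as a Conditional Ball Divergence

All metric spaces are complete and separable, and all measures are Borel. We write $\bar B(x,r)$ for a closed ball. Given metric spaces $(\mathcal X_k,\rho_k)$, $1\le k\le K$, equip $\mathcal W=\prod_k\mathcal X_k$ with $\rho=\max_k\rho_k$. The *rectangle* spanned by $w,w'\in\mathcal W$ is
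$$\mathcal R(w,w')=\prod_{k=1}^K\bar B\big(w_k,\rho_k(w_k,w_k')\big).$$

**Definition 1.** For probability measures $\theta,\pi$ on $\mathcal W$, let
$$\Theta^2(\theta\,\|\,\pi)=\iint\big\{\theta(\mathcal R(w,w'))-\pi(\mathcal R(w,w'))\big\}^2\,d\theta(w)\,d\theta(w').$$
If $\theta$ is the law of $(X^{(1)},\dots,X^{(K)})$ and $\pi$ is the product of its marginals, this quantity is the squared *ball covariance* $\mathrm{BCov}^2(X^{(1)},\dots,X^{(K)})$ of [16].

For $K=1$, the ball divergence of [15] is $\Theta^2(P,Q)=\Theta^2(P\|Q)+\Theta^2(Q\|P)$. For $K=2$, let $\nu_x$ be the conditional law of $Y$ given $X=x$. With unit weight and no further conditioning variable, the cBD of [2] is $\mathbb E\,\Theta^2(\nu_X,\nu)$, and it is estimated there by replacing $\nu_x$ with a kernel average. For the box kernel with bandwidth $r$, the population version of this average is
$$\nu_x^r(B)=\mathbb P\big(Y\in B\mid X\in\bar B(x,r)\big).$$

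**Proposition 2.1.** *Let $(X',Y')$ be an independent copy of $(X,Y)$, and put $R=\rho_1(X,X')$ and $S=\rho_2(Y,Y')$. Then*
$$\mathrm{BCov}^2(X,Y)=\mathbb E\Big[\mu(\bar B(X,R))^2\,\big\{\nu_X^R(\bar B(Y,S))-\nu(\bar B(Y,S))\big\}^2\Big]. \tag{2.1}$$

*Proof.* For $A=\bar B(x,r)$ with $\mu(A)>0$ we have $\theta(A\times B)=\mu(A)\nu_x^r(B)$. Also $\mu(\bar B(X,R))>0$ almost surely. Now substitute in Definition 1. $\square$

### 2.1 Finite-Dimensional Spaces

We use the notion of dimension due to Nagata and Preiss; see [1, 18].

**Definition 2.** A Borel subset $A$ of a metric space $(\mathcal X,d)$ is *finite dimensional* with parameters $m\in\mathbb N$ and $s>0$ if the following holds. For every $z\in\mathcal X$ and all $x_0,\dots,x_m\in A\cap\bar B(z,s)$, there are $i\ne j$ such that
$$d(x_i,x_j)\le\max\{d(z,x_i),d(z,x_j)\}. \tag{2.2}$$
The space is *$\sigma$-finite dimensional* if it is a countable union of such sets.

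**Remark 1.** Every finite-dimensional normed space qualifies. Cover its unit sphere by $m$ sets of diameter at most 1. If $0<\|u\|\le\|v\|$ and the directions of $u$ and $v$ lie in the same set, then
$$\|u-v\|\le\|u\|\,\Big\|\frac u{\|u\|}-\frac v{\|v\|}\Big\|+\|v\|-\|u\|\le\|v\|.$$
Ultrametric spaces also qualify, as do Riemannian manifolds and the directionally limited spaces used in [21]; see [7, §2.8.9] and [1].

**Theorem 2.1.** *Let $W=(X^{(1)},\dots,X^{(K)})$ have an arbitrary law $\theta$ on a product of $\sigma$-finite dimensional spaces. Let $\pi$ be the product of its marginals and $W'$ an independent copy of $W$.*

1. *$\mathrm{BCov}^2(X^{(1)},\dots,X^{(K)})=0$ if and only if $\theta=\pi$.*
2. *If $\theta\ne\pi$, then for every $h>0$,*
$$\mathbb P\big(\rho(W,W')\le h\ \text{ and }\ \theta(\mathcal R(W,W'))>\pi(\mathcal R(W,W'))\big)>0.$$

We deduce this theorem in Section 3. Part (2) says that any dependence produces positive association between distances, at arbitrarily small radii supplied by the data. In particular, part (1) persists if the integrand in Definition 1 is multiplied by an almost everywhere positive weight, or is restricted to nearby pairs.

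### 2.2 One Infinite-Dimensional Variable

Now let $Y$ take values in a Hilbert space, as when a curve is tested against a vector of covariates. We use the following condition on ties.

**(A1)** For $\theta$-almost every $(x,y)$, the part of $\nu_x$ that is singular with respect to $\nu$ gives no mass to any sphere $\{y':\|y'-y\|=s\}$ with $s>0$.

Condition (A1) holds whenever $\theta\ll\mu\otimes\nu$, for instance when $X$ is discrete or the mutual information is finite. It also holds if $Y=g(X)$ for a measurable $g$, with or without independent additive Gaussian noise.

**Theorem 2.2.** *Let $X$ take values in a $\sigma$-finite dimensional space and $Y$ in a separable Hilbert space. Each of the following implies that $X$ and $Y$ are independent.*

1. *$\mathrm{BCov}^2(X,Y)=0$ and* (A1) *holds.*
2. *For $\theta$-almost every $(x,y)$, the variables $\rho_1(x,X)$ and $\|Y-y\|$ are independent.*

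The proof is in Appendix B. Letting the bandwidth in (2.1) tend to zero gives $\nu_x\le\nu$ on all balls centered at $\nu_x$-typical points. A positive definiteness argument turns this inequality into $\nu_x=\nu$.

### 2.3 Two Infinite-Dimensional Variables

**Theorem 2.3.** *There is a compactly supported law $\theta$ on $\ell_2\times\ell_2$ with the following properties.*

1. *$\theta$ has a density with respect to $\mu\otimes\nu$ that takes only the values $0$ and $2$. In particular, $X$ and $Y$ are dependent.*
2. *For $\theta$-almost every $(x,y)$, the variables $\|X-x\|$ and $\|Y-y\|$ are independent. In particular, $\mathrm{BCov}^2(X,Y)=0$.*

The construction is explicit and is given in Appendix C. Together, Theorems 2.2 and 2.3 give a dichotomy for separable Hilbert spaces $H_1,H_2$. The ball covariance characterizes independence among laws on $H_1\times H_2$ with $\theta\ll\mu\otimes\nu$ if and only if $\min(\dim H_1,\dim H_2)<\infty$.

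**Remark 2.** Property (2) shows that no choice of weights or radii repairs the failure. The reduction to distances from sampled centers [4, 10] itself loses the dependence. The example also shows that the assumption $\mu\otimes\nu\ll\theta$ in [4, Proposition 2(ii)] can be neither dropped nor reversed. It transfers to every space containing an isometric copy of $\ell_2$, including $C[0,1]$ and $L_p[0,1]$ for $1\le p<\infty$.

## 3 Comparison of Measures on Sampled Rectangles

Theorem 2.1 does not depend on $\pi$ being a product measure. It is a special case of the following two-sample statement.

**Theorem 3.1.** *Let $\theta$ and $\pi$ be finite measures on a product $\mathcal W$ of $K$ $\sigma$-finite dimensional spaces, and let $h_0>0$. Suppose that*
$$\theta(\mathcal R(w,w'))\le\pi(\mathcal R(w,w')) \tag{3.1}$$
*for $\theta\otimes\theta$-almost every $(w,w')$ with $\rho(w,w')\le h_0$. Then $\theta(E)\le\pi(E)$ for every Borel set $E$.*

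*Proof of Theorem 2.1.* If (2) fails for some $h$, then $\theta\le\pi$ by Theorem 3.1. Both are probability measures, so $\theta=\pi$. Part (1) follows from (2). $\square$

The same argument shows that $\Theta^2(\theta\|\pi)=0$ forces $\theta=\pi$ for any two probability measures on $\mathcal W$. This removes the distributional hypothesis from the correspondence theorem for joint metric distribution functions [21, Theorem 2].

Theorem 3.1 is proved in Appendix A. The usual covering theorems do not apply directly, because the shapes of the rectangles are dictated by $\theta$ and may be arbitrarily elongated. We use Ramsey's theorem to show that some rectangle nevertheless captures a fixed fraction of the local mass. A related Ramsey argument was used by Diakonikolas, Kane and Liu [6] for axis-parallel boxes with sample points as corners.

## 4 Testing Independence

Let $n\ge4$, $n'=n-2$ and $W_i=(X_i,Y_i)$. For $i\ne j$, write $\mathcal R(W_i,W_j)=A\times B$. Let $\hat a_{ij}$, $\hat b_{ij}$ and $\hat c_{ij}$ be the proportions of the other $n'$ observations with $X\in A$, with $Y\in B$, and with both. Put
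$$\hat\Delta_{ij}=\hat c_{ij}-\hat a_{ij}\hat b_{ij},\qquad \chi^2_{ij}=\frac{n'\hat\Delta_{ij}^2}{\hat a_{ij}(1-\hat a_{ij})\hat b_{ij}(1-\hat b_{ij})},$$
with $0/0=0$. The normalized HHG statistic and the leave-two-out ball covariance estimate are
$$T_n=\frac1{n(n-1)}\sum_{i\ne j}\chi_{ij}^2,\qquad V_n=\frac1{n(n-1)}\sum_{i\ne j}\hat\Delta_{ij}^2.$$
For either statistic, let $p_n$ be the fraction of permutations of $Y_1,\dots,Y_n$ that give a value at least as large as the observed one. Fix $\alpha\in(0,1)$. By exchangeability, rejecting when $p_n\le\alpha$ gives a level $\alpha$ test of (1.1).

### 4.1 Consistency of the Permutation Tests

**Theorem 4.1.** *Let $X$ and $Y$ be dependent random elements of $\sigma$-finite dimensional spaces. Then $\beta=\mathrm{BCov}^2(X,Y)$ is positive, and both tests satisfy*
$$\mathbb P(p_n>\alpha)\le\exp(-n\beta^2/512)\qquad\text{for all } n\ge2+1/(\alpha\beta).$$

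For given marginals, the guarantee is uniform over all couplings that stay away from independence.

**Proposition 4.1.** *Fix probability measures $\mu,\nu$ on $\sigma$-finite dimensional spaces and $\varepsilon>0$. Then $\mathrm{BCov}^2$ is bounded away from zero over all couplings of $\mu$ and $\nu$ at Prokhorov distance at least $\varepsilon$ from $\mu\otimes\nu$.*

### 4.2 Inconsistency in Hilbert Space

A vanishing population measure does not by itself rule out consistency, since $T_n$ gives large weight to tables with small margins. In the example of Theorem 2.3, however, both tests do fail.

**Theorem 4.2.** *For the law constructed in Theorem 2.3 and every $\alpha\in(0,1)$, both tests satisfy $\limsup_{n\to\infty}\mathbb P(p_n\le\alpha)<1$.*

The results of this section are proved in Appendix D.

## 5 Extensions and Future Directions

Theorem 2.1 applies to each conditional law of $(X,Y)$ given a third variable $Z$. Hence, for random vectors and positive weights, the conditional ball covariance defined in [2, Section 6] vanishes exactly when $X$ and $Y$ are conditionally independent given $Z$. The support conditions mentioned there are unnecessary.

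One case remains open. We do not know whether (A1) can be removed from Theorem 2.2(1) when the Hilbert space is infinite dimensional. Also, the lower bound in Proposition 4.1 comes from compactness, and an explicit bound would be useful for sample size calculations.

## A Proof of Theorem 3.1

We use the finite Ramsey theorem [9]: if the pairs, or the triples, of a sufficiently large set are colored with a fixed number of colors, then there is a monochromatic subset of any prescribed size.

Throughout, $A=\prod_kA_k$, where each $A_k\subseteq\mathcal X_k$ is finite dimensional. By taking the largest $m$ and the smallest $s$, we may use common parameters $(m,s)$.

**Lemma A.1.** *There is an integer $N=N(m,K)\ge3$ with the following property. If $h\le s$, $z\in\mathcal W$ and $w^1,\dots,w^N\in A\cap\bar B(z,h)$, then there are distinct indices $i,j,l$ with*
$$\rho(w^i,w^l)\le h\qquad\text{and}\qquad w^j\in\mathcal R(w^i,w^l).$$

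*Proof.* Color a pair $\{i,j\}$ by the least $k$ for which $\rho_k(w^i_k,w^j_k)>h$, and by $0$ if there is no such $k$. By (2.2), a monochromatic set of a nonzero color has at most $m$ elements. So, for any prescribed $L$ and all large $N$, some $L$ of the points are pairwise within distance $h$. We keep only these points.

Suppose the conclusion fails. Then for each triple $i<j<l$ there is a coordinate $k$ with
$$\rho_k(w_k^i,w_k^j)>\rho_k(w_k^i,w_k^l).$$
Color the triple by the least such $k$, together with whether or not $\rho_k(w_k^i,w_k^j)>\rho_k(w_k^j,w_k^l)$. There are $2K$ colors, so for large $L$ there is a monochromatic set of size $m+3$. Let $k$ be its coordinate. List the $k$th coordinates of its points in order as $x_0,\dots,x_{m+2}$, and write $d_{ij}=\rho_k(x_i,x_j)\le s$. There are two cases.

*Case 1: $d_{ij}>\max(d_{il},d_{jl})$ for all $i<j<l$.* Then $x_0,\dots,x_m$ violate (2.2) with center $x_{m+1}$.

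*Case 2: $d_{jl}\ge d_{ij}>d_{il}$ for all $i<j<l$.* For $2\le j<l$, the triples $(1,j,l)$, $(0,1,j)$ and $(0,j,l)$ give
$$d_{jl}\ge d_{1j}\ge d_{01}>d_{0j}>d_{0l}.$$
Then $x_2,\dots,x_{m+2}$ violate (2.2) with center $x_0$. $\square$

**Lemma A.2.** *Let $F\subseteq A$ be Borel, let $0<h\le s$, and let $\mathcal G\subseteq\mathcal W^2$ have full $\theta\otimes\theta$-measure. There are countably many pairs $(u_j,u_j')\in\mathcal G\cap F^2$ with $\rho(u_j,u_j')\le h$ whose rectangles $\mathcal R_j=\mathcal R(u_j,u_j')$ satisfy*
$$\sum_j\mathbf 1_{\mathcal R_j}\le N\qquad\text{and}\qquad\sum_j\theta(\mathcal R_j\cap F)\ge\frac{\theta(F)}{2N^3}.$$

*Proof.* First let $D\subseteq A\cap\bar B(z,h)$ be Borel with $\theta(D)>0$. Draw $W^1,\dots,W^N$ independently from $\theta(\cdot\cap D)/\theta(D)$. Lemma A.1, exchangeability and a union bound give
$$\mathbb P\big(\rho(W^1,W^2)\le h,\ W^3\in\mathcal R(W^1,W^2)\big)>N^{-3}.$$
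Conditioning on $(W^1,W^2)$, we find a pair $(u,u')\in\mathcal G\cap D^2$ with
$$\rho(u,u')\le h\qquad\text{and}\qquad\theta(\mathcal R(u,u')\cap D)\ge N^{-3}\theta(D). \tag{A.1}$$

We now select rectangles greedily, starting from $F_1=F$. Stop if $\theta(F_j)=0$. Otherwise put
$$a_j=\sup_{z\in\mathcal W}\theta(F_j\cap\bar B(z,h)),$$
which is positive by separability. Choose $D_j=F_j\cap\bar B(z_j,h)$ with $\theta(D_j)\ge a_j/2$. Let $(u_j,u_j')$ be given by (A.1) for $D_j$, and set $F_{j+1}=F_j\setminus\bar B(u_j,h)$. Since $\mathcal R_j\subseteq\bar B(u_j,h)$,
$$\frac{a_j}{2N^3}\le\theta(\mathcal R_j\cap F_j)\le\theta(F_j\setminus F_{j+1})\le a_j. \tag{A.2}$$

If the procedure does not stop, (A.2) shows that $\sum_ja_j<\infty$, so $a_j\to0$. Then $\bigcap_jF_j$ meets every ball of radius $h$ in a null set, and is itself null by separability. Whether or not the procedure stops, we therefore have
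$$\theta(F)=\sum_j\theta(F_j\setminus F_{j+1})\le\sum_ja_j\le2N^3\sum_j\theta(\mathcal R_j\cap F).$$

Finally, the centers $u_j$ lie in $A$ and are pairwise more than $h$ apart. By Lemma A.1, no point is within distance $h$ of $N$ of them. This gives the bound on the overlap. $\square$

*Proof of Theorem 3.1.* Suppose that $\theta\le\pi$ fails. Comparing densities with respect to $\theta+\pi$, we find $\varepsilon>0$ and a Borel set $E$ such that $\theta(E)>0$ and $\pi\le(1-\varepsilon)\theta$ on Borel subsets of $E$. The space $\mathcal W$ is a countable union of products of finite dimensional sets, so we may assume $E\subseteq A$ for one such product $A$. By inner regularity, there is a closed set $F\subseteq E$ with $\theta(F)>0$.

Let $0<h\le\min(s,h_0)$. Apply Lemma A.2 with $\mathcal G$ the set of pairs that satisfy (3.1) or are more than $h_0$ apart. For each $j$,
$$\theta(\mathcal R_j\cap F)\le\theta(\mathcal R_j)\le\pi(\mathcal R_j)\le(1-\varepsilon)\,\theta(\mathcal R_j\cap F)+\pi(\mathcal R_j\setminus F).$$
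Thus $\varepsilon\,\theta(\mathcal R_j\cap F)\le\pi(\mathcal R_j\setminus F)$. Every $\mathcal R_j$ lies in $F^h=\{w:\rho(w,F)\le h\}$. Summing over $j$ gives
$$\frac{\varepsilon\,\theta(F)}{2N^3}\le N\,\pi(F^h\setminus F).$$
The left side is positive and does not depend on $h$. The right side tends to zero as $h\downarrow0$, because $F$ is closed. This is a contradiction. $\square$

## B Proof of Theorem 2.2

We use the differentiation theorem of Preiss [18]; see [1] for a detailed proof. It states that if $\mu$ is a finite measure on a $\sigma$-finite dimensional space and $g\in L_1(\mu)$, then
$$\lim_{r\downarrow0}\frac1{\mu(\bar B(x,r))}\int_{\bar B(x,r)}g\,d\mu=g(x)\qquad\text{for }\mu\text{-almost every }x.$$
Apply it to $g(x)=\int\varphi\,d\nu_x$, with $\varphi$ in a countable convergence determining class of bounded continuous functions. This gives
$$\nu_x^r\to\nu_x\ \text{ weakly as }r\downarrow0,\qquad\text{for }\mu\text{-almost every }x. \tag{B.1}$$

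The next lemma describes what a vanishing Hoeffding coefficient implies in this limit.

**Lemma B.1.** *Let $(R,S)$ be nonnegative random variables with joint distribution function $F$ and marginals $F_1,F_2$. Write $G_r(s)=F(r,s)/F_1(r)$ when $F_1(r)>0$. Suppose that*

- *$F_1(r)>0$ for all $r>0$;*
- *$G_r$ converges weakly to a distribution function $G$ as $r\downarrow0$;*
- *$F(R,S)=F_1(R)F_2(S)$ almost surely.*

*Call $s\ge0$ accessible if $\mathbb P(R<\eta,\ s\le S<s+\eta)>0$ for all $\eta>0$. Then $G(s)\le F_2(s)$ for every accessible $s$.*

*Proof.* Fix an accessible $s$, a continuity point $s'>s$ of $G$, and $r_0>0$. The event $E=\{R\le r_0,\ s\le S\le s'\}$ has positive probability. Let $t$ be the essential supremum of $S$ on $E$.

Almost surely, $F_1(R)>0$ and $G_R(S)=F_2(S)$. We can therefore choose $r_n\le r_0$ and $t_n\in[s,t]$ with
$$t_n\to t,\qquad F_1(r_n)>0,\qquad G_{r_n}(t_n)=F_2(t_n).$$
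If $\mathbb P(E,\,S=t)>0$, we choose $t_n=t$. Then $\varepsilon_n=\mathbb P(E,\,S>t_n)$ tends to zero in all cases, and
$$G_{r_n}(s')\le F_2(s')+\varepsilon_n/F_1(r_n).$$

If $\liminf_n\varepsilon_n/F_1(r_n)=0$, it follows that $\inf_{r\le r_0}G_r(s')\le F_2(s')$, where the infimum is over $r$ with $F_1(r)>0$.

Otherwise $F_1(r_n)\to0$, so $0<r_n\to0$. Moreover, $\varepsilon_n>0$ for large $n$, so $t>s$. For a continuity point $u\in(s,t)$ of $G$,
$$G(s)\le G(u)=\lim_nG_{r_n}(u)\le\liminf_nG_{r_n}(t_n)\le F_2(s').$$

In both cases, $\min\{G(s),\inf_{r\le r_0}G_r(s')\}\le F_2(s')$. As $r_0\downarrow0$, the infimum tends to $G(s')\ge G(s)$; here we use that $G_0=G$ if $F_1(0)>0$. Hence $G(s)\le F_2(s')$. Letting $s'\downarrow s$ completes the proof. $\square$

*Proof of Theorem 2.2.* We first show that, for $\theta$-almost every $(x,y)$,
$$\nu_x(\bar B(y,s))\le\nu(\bar B(y,s))\qquad\text{for all }s\ge0. \tag{B.2}$$
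Fix $(x,y)$ and put $R=\rho_1(x,X)$ and $S=\|Y-y\|$. For almost every $(x,y)$, the point $x$ lies in the support of $\mu$, and (B.1) shows that $G_r$ converges weakly to $G(s)=\nu_x(\bar B(y,s))$. Under hypothesis (2) we have $G_r=F_2$, and (B.2) is immediate.

Assume hypothesis (1). By (2.1) and Fubini's theorem, Lemma B.1 applies for almost every $(x,y)$. We claim that $G$-almost every $s$ is accessible.

If $G$ charges $(s,s+\eta)$ for all $\eta>0$, then $s$ is accessible by the portmanteau theorem. All but countably many points of the support of $G$ have this property, so only the atoms of $G$ remain. An atom at $0$ is accessible by the same theorem, since $[0,\eta)$ is open in $[0,\infty)$.

For the other atoms, let $f$ be the density of the absolutely continuous part of $\theta$ with respect to $\mu\otimes\nu$. For almost every $x$, the absolutely continuous part of $\nu_x$ has $\nu$-density $f(x,\cdot)$. The random element $(X,f(X,\cdot))$ takes values in the separable space $\mathcal X_1\times L_1(\nu)$. So we may assume that $(x,f(x,\cdot))$ lies in the support of its law.

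Let $s>0$ be an atom of $G$, and put $\Sigma=\{y':\|y'-y\|=s\}$. By (A1), $\delta=\int_\Sigma f(x,\cdot)\,d\nu>0$. For each $\eta>0$, the points $x'$ with
$$\rho_1(x,x')<\eta\qquad\text{and}\qquad\|f(x',\cdot)-f(x,\cdot)\|_{L_1(\nu)}<\delta$$
form a set of positive $\mu$-measure, and $\nu_{x'}(\Sigma)>0$ for almost all of them. Thus $\mathbb P(R<\eta,\,S=s)>0$, which proves the claim.

Now take any $s$ with $G(s)>0$. The accessible points of $[0,s]$ carry mass $G(s)$, so the supremum of $G$ over them equals $G(s)$. Lemma B.1 and the monotonicity of $F_2$ give (B.2).

It remains to deduce independence. For finite signed measures on the Hilbert space, define
$$[\sigma,\tau]=\iint e^{-\|y-y'\|^2}\,d\sigma(y)\,d\tau(y').$$
Integrating (B.2) against $2se^{-s^2}\,ds$ and then against $\theta$ gives $\mathbb E[\nu_X,\nu_X]\le[\nu,\nu]$. Since $\mathbb E\,\nu_X=\nu$, this is
$$\mathbb E[\nu_X-\nu,\ \nu_X-\nu]\le0. \tag{B.3}$$
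On the other hand, expanding $e^{2\langle y,y'\rangle}$ shows that
$$[\sigma,\sigma]=\sum_{j\ge0}\frac{2^j}{j!}\Big\|\int e^{-\|y\|^2}y^{\otimes j}\,d\sigma(y)\Big\|^2\ge0.$$
If this sum vanishes, then $\int e^{\mathrm i\langle u,y\rangle}e^{-\|y\|^2}d\sigma(y)=0$ for every $u$. This follows by termwise integration, which is justified because $e^{\|u\|\|y\|-\|y\|^2}$ is bounded in $y$. Uniqueness of characteristic functionals then gives $\sigma=0$. Hence (B.3) implies $\nu_X=\nu$ almost surely. $\square$

## C Proof of Theorem 2.3

We first construct two measures that cannot be told apart from the support of one of them. The device of placing one atom within reach of many clusters goes back to the examples of Davies [5] and Preiss [17]. Here it must produce exact equalities in a Hilbert norm.

**Lemma C.1.** *There are compactly supported probability measures $P,Q$ on $\ell_2$ and a compact set $\mathcal C$ such that $P(\mathcal C)=1$, $Q(\mathcal C)=0$, and*
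$$P(\bar B(x,r))=Q(\bar B(x,r))\qquad\text{for all }x\in\mathcal C,\ r\ge0.$$

*Proof.* Let $\lambda=(\sqrt5-1)/2$. Then $\lambda^2=1-\lambda$, and hence $\sum_{k=1}^j\lambda^{k+1}=1-\lambda^j$.

Consider finite words $v$ and infinite words $\omega$ whose $k$th letter lies in $\{1,\dots,(k+1)^2\}$. Write $|v|$ for the length of $v$ and $\omega|k$ for the prefix of length $k$. The number $n_j$ of words of length $j$ satisfies $n_0=1$ and $n_j=(j+1)^2n_{j-1}$.

Take an orthonormal family consisting of a vector $e_*$ and vectors $e_v$ indexed by the nonempty finite words. Define
$$x_\omega=\sum_{k\ge1}\lambda^{(k+1)/2}e_{\omega|k},\qquad z_v=\sum_{k=1}^{|v|-1}\lambda^{(k+1)/2}e_{v|k}+\lambda^{(|v|-1)/2}e_v\quad(|v|\ge1).$$
These are unit vectors. For the empty word, put $z_\varnothing=\sqrt{2\lambda-1}\,e_*$.

If $\omega$ and $\omega'$ have a longest common prefix of length $j$, then $\langle x_\omega,x_{\omega'}\rangle=1-\lambda^j$. The same formula holds for $\langle x_\omega,z_v\rangle$ when the longest common prefix of $\omega$ and $v$ has length $j<|v|$. If $v$ is a prefix of $\omega$ of length $i\ge1$, then
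$$\langle x_\omega,z_v\rangle=1-\lambda^{i-1}+\lambda^i=1-\lambda^{i+1}.$$
Thus the squared distance from $x_\omega$ to each of the other points equals $2\lambda^j$, with $j$ as follows.

| Point | Value of $j$ |
|---|---|
| $x_{\omega'}$ with $\omega'\ne\omega$ | length of the longest common prefix |
| $z_v$ with $v$ not a prefix of $\omega$ | length of the longest common prefix |
| $z_v$ with $v$ a prefix of $\omega$ of length $i\ge0$ | $i+1$ |
| $e_*$ | $0$ |

The set $\mathcal C=\{x_\omega\}$ is compact, being a continuous image of a product of finite sets. The set $\mathcal K=\mathcal C\cup\{z_v\}\cup\{e_*\}$ is also compact, because the distance from $z_v$ to $\mathcal C$ tends to zero as $|v|\to\infty$.

Let $P$ be the law of $x_\omega$ when the letters of $\omega$ are independent and uniform. Let
$$Q=\frac12\,\delta_{e_*}+\sum_{i\ge0}\frac1{(i+2)(i+3)}\cdot\frac1{n_i}\sum_{|v|=i}\delta_{z_v}.$$
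Since $\sum_{i\ge j}\frac1{(i+2)(i+3)}=\frac1{j+2}$, this is a probability measure. The table shows that $Q(\mathcal C)=0$.

Consider the ball $B_j=\bar B(x_\omega,\sqrt{2\lambda^j})$. Both measures give mass 1 to $B_0$. For $j\ge1$ we have $P(B_j)=1/n_j$. The atoms of $Q$ in $B_j$ are the points $z_v$ for which $v$ begins with $\omega|j$, together with the single point $z_{\omega|(j-1)}$. Therefore
$$Q(B_j)=\frac1{(j+2)n_j}+\frac1{(j+1)(j+2)n_{j-1}}=\frac1{n_j}\Big(\frac1{j+2}+\frac{j+1}{j+2}\Big)=\frac1{n_j}.$$
Every ball of positive radius about $x_\omega$ meets $\mathcal K$ in the same set as some $B_j$. The ball of radius zero is null for both measures. $\square$

*Proof of Theorem 2.3.* We use a mixture of two product measures, as in [13], arranged so that exactly one coordinate lies in $\mathcal C$:
$$\theta=\tfrac12(P\otimes Q+Q\otimes P).$$
Its marginals are $\mu=\nu=(P+Q)/2$. Its density with respect to $\mu\otimes\nu$ equals 2 when exactly one coordinate lies in $\mathcal C$, and 0 otherwise. This proves (1). Moreover,
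$$\theta(A\times B)-\mu(A)\nu(B)=-\tfrac14\{P(A)-Q(A)\}\{P(B)-Q(B)\}.$$
Take $A=\bar B(x,r)$ and $B=\bar B(y,s)$. For $\theta$-almost every $(x,y)$, one of $x,y$ lies in $\mathcal C$. By Lemma C.1, the right side then vanishes for all $r,s\ge0$. This proves (2). $\square$

## D Proofs from Section 4

Put $U_n=16n'V_n$. This statistic defines the same test as $V_n$. Since $a(1-a)\le1/4$, and $\hat\Delta_{ij}=0$ when a margin is degenerate, we have $U_n\le T_n$.

We also need a fact about $2\times2$ tables. If two binary vectors of length $n'$ with means $a$ and $b$ are matched uniformly at random, the hypergeometric variance formula gives $\mathbb E\hat\Delta^2=a(1-a)b(1-b)/(n'-1)$. The Pearson statistic of the table thus satisfies
$$\mathbb E\chi^2\le n'/(n'-1)\le2. \tag{D.1}$$

### D.1 Proof of Theorem 4.1

Theorem 2.1 gives $\beta>0$. Let $\tau$ be a uniform random permutation of the $Y$-sample. Conditioning on the data and on $\tau(i),\tau(j)$, we can apply (D.1) to each table. So the permutation means of $T_n$ and $U_n$ are at most 2. By Markov's inequality, both tests satisfy
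$$p_n\le\frac2{U_n}=\frac1{8n'V_n}. \tag{D.2}$$

Given $W_i$ and $W_j$, the quantity $\hat\Delta_{ij}$ is a sample covariance with mean $(1-1/n')(\theta-\mu\otimes\nu)(\mathcal R(W_i,W_j))$. Jensen's inequality gives $\mathbb EV_n\ge\beta/4$.

Now replace one observation, and note that $|\hat\Delta_{ij}|\le1/4$. A fraction $2/n$ of the terms of $V_n$ have that observation as $i$ or $j$, and each changes by at most $1/16$. In every other term, $\hat\Delta_{ij}$ changes by at most $3/n'$, so its square changes by at most $3/(2n')$. Hence $V_n$ changes by at most $2/n'\le4/n$. The bounded differences inequality [14] yields
$$\mathbb P(V_n\le\beta/8)\le\exp\Big(-\frac{2(\beta/8)^2}{n(4/n)^2}\Big)=\exp(-n\beta^2/512).$$
Outside this event, (D.2) gives $p_n<1/(n'\beta)\le\alpha$. $\square$

### D.2 Proof of Proposition 4.1

Write $\mathcal R(W_1,W_2)=A\times B$, and put $\xi_l=\mathbf 1\{X_l\in A\}$ and $\zeta_l=\mathbf 1\{Y_l\in B\}$. Then
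$$\mathrm{BCov}^2(X,Y)=\mathbb E\big[\xi_3\xi_5\,(\zeta_3-\zeta_4)(\zeta_5-\zeta_6)\big]=\mathbb E\big[g_1(X_1,\dots,X_6)\,g_2(Y_1,\dots,Y_6)\big],$$
where $g_1,g_2$ are fixed Borel functions bounded by 1. Approximate them in $L_1(\mu^{\otimes6})$ and $L_1(\nu^{\otimes6})$ by continuous functions bounded by 1. The resulting error is uniformly small over all couplings of $\mu$ and $\nu$. So $\mathrm{BCov}^2$ is weakly continuous on the set of couplings.

That set is compact by Prokhorov's theorem, and so is its subset at distance at least $\varepsilon$ from $\mu\otimes\nu$. On this subset $\mathrm{BCov}^2$ is positive by Theorem 2.1, and therefore bounded away from zero. $\square$

### D.3 Proof of Theorem 4.2

*The observed statistic.* We use the notation of Appendix C. The set $\mathcal R(W_1,W_2)\cap\mathcal K^2$ almost surely takes one of countably many values. Indeed, $B_j\cap\mathcal K$ depends only on $\omega|j$, and each of the countably many points of $\mathcal K\setminus\mathcal C$ has only countably many distances to $\mathcal K$. List the values as $A^{(l)}\times B^{(l)}$, with probabilities $q_l>0$. By Theorem 2.3, the events $\{X\in A^{(l)}\}$ and $\{Y\in B^{(l)}\}$ are independent for each $l$.

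Conditioning on the margins of the table and using (D.1), we get $\mathbb E[\chi_{12}^2\mid W_1,W_2]\le2$. So the pairs of type $l>L$ contribute at most $2\sum_{l>L}q_l$ to $\mathbb ET_n$, uniformly in $n$.

For fixed $l$, the proportion of pairs of type $l$ tends to $q_l$. If $\mu(A^{(l)})$ or $\nu(B^{(l)})$ lies in $\{0,1\}$, these pairs contribute zero almost surely. Otherwise, their statistics $\chi_{ij}^2$ differ uniformly by $o_P(1)$ from the Pearson statistic of the same table computed from all $n$ observations. The multivariate central limit theorem for $l\le L$, followed by $L\to\infty$, gives
$$T_n\xrightarrow{D}\sum_lq_lZ_l^2,$$
where $(Z_l)$ is a centered Gaussian sequence with variances at most 1. The limit is the squared norm of a centered Gaussian element of $\ell_2$, whose law charges every ball about the origin. Hence
$$\liminf_{n\to\infty}\mathbb P(T_n<\eta)>0\qquad\text{for every }\eta>0. \tag{D.3}$$

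*The permuted statistic.* Let $\mathcal C_1=\{x_\omega:\omega_1=1\}$. Then $\mu(\mathcal C_1)=1/8$ and $\mu(\{z_\varnothing\})=1/12$. For all $x\in\mathcal C_1$, the ball $\bar B(x,\|x-z_\varnothing\|)$ meets $\mathcal K$ in the same set $A$, and $\mu(A)=1/4$.

Let $\tau$ be a uniform random permutation, and consider the pairs $(i,j)$ with $X_i,Y_{\tau(i)}\in\mathcal C_1$ and $X_j=Y_{\tau(j)}=z_\varnothing$. For almost every data sequence, their proportion tends in probability to $\kappa=96^{-2}$. All of them use the table defined by $A\times A$. Their values of $\hat\Delta_{ij}$ are within $O(1/n)$ of the covariance $\hat\Delta^\tau$ of that table over all $n$ permuted observations. By the hypergeometric central limit theorem, $\sqrt n\,\hat\Delta^\tau$ converges in law to $N(0,(3/16)^2)$, given the data.

Consequently, the permuted statistic $U_n^\tau$ is bounded below by a variable whose conditional law converges to that of $\frac9{16}\kappa Z^2$, with $Z$ standard normal. Choose $\eta>0$ such that $\mathbb P(\frac9{16}\kappa Z^2>\eta)>\alpha$. With probability tending to one, more than a fraction $\alpha$ of the permutations satisfy $T_n^\tau\ge U_n^\tau>\eta$. If in addition $T_n<\eta$, then $U_n<\eta$, and both $p$-values exceed $\alpha$. The result now follows from (D.3). $\square$
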